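\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[title]{appendix}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the large deviation principle for the O'Connell-Yor free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Janjigian's formula for all real moment Lyapunov exponents of the O'Connell-Yor polymer and of the resulting large deviation principle. The positive exponents are read off from a series of partition functions whose sum is lognormal. The negative exponents come from the geometric mean of two lower bounds on the partition function. The value of the limiting free energy is recovered along the way.
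\end{abstract}

\section{Introduction}

The subject of this paper is the directed polymer in a Brownian environment introduced by O'Connell and Yor \cite{OY01}. Given independent standard Brownian motions $B_1,B_2,\dots$ and an inverse temperature $\beta>0$, its point-to-point partition function is
\begin{align*}
Z_n(\beta)=\int_{0<s_1<\dots<s_{n-1}<n} e^{\beta\left(B_1(0,s_1)+\dots+B_n(s_{n-1},n)\right)}\,ds_1\cdots ds_{n-1}.
\end{align*}
The model satisfies a version of Burke's theorem, and many of its asymptotics are known exactly. The limiting free energy was found by Moriarty and O'Connell \cite{MO07}, and the growth rates of the integer moments by Borodin and Corwin \cite{BC14}. Janjigian \cite{Jan15} computed $\lim n^{-1}\log E[Z_n(\beta)^\xi]$ for every real $\xi$ and deduced a large deviation principle for the free energy. These two results are Theorems \ref{thm:MLE} and \ref{thm:LDP} below, and our purpose is to give a simpler proof of them.

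The proof in \cite{Jan15}, which is the only earlier proof of the full statement that we know, follows the method of Sepp\"al\"ainen \cite{Sep98} and Georgiou and Sepp\"al\"ainen \cite{GS13}. It constructs a right tail rate function, shows by coarse graining two boundaries of a stationary model that this function solves a variational problem, and then solves the dual problem. Negative moments require a separate left tail estimate. Both parts use large deviation bounds for GUE eigenvalues. At zero temperature, the method was later shortened by working with the Lyapunov exponents directly; see \cite{EJ17} and especially \cite{Jan19}, which is the closest work to ours. The argument in \cite{Jan19} treats the positive exponents of Brownian directed percolation. It retains the two boundaries and the coarse graining, and it quotes the solution of the variational problem from \cite{Jan15}. The upper bound on positive moments also follows quickly from the identity of Rains and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20}, which Landon and Sosoe \cite{LS24} used to study moderate deviations in the present model.

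Our proof makes two changes. First, we keep only the discrete boundary of the stationary model. The Burke property then says that a certain series of partition functions is lognormal. Comparing the moments of this series with those of its terms gives the upper bound at once, and one tangent line and a geometric series give the lower bound. A dual identity, with an integral over time in place of the series, was inverted by concavity in \cite{MO07} to compute the free energy. Second, we do not estimate the left tail. We show directly that the normalized exponent at $\xi<0$ is unchanged when $\xi$ is halved. The use of disjoint paths in this step goes back to Kesten \cite{Kes86} and also underlies the left tail bounds in \cite{GS13,Jan15}. The simplification is that two paths are enough.

No tail rate functions, coarse graining or random matrices appear, and no result about the polymer is assumed. Apart from elementary convexity and stochastic calculus, we use only Fekete's lemma, the Gaussian concentration inequality and the G\"artner-Ellis theorem.

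\medskip
\textbf{Notation.} For any process $X$ we write $X(u,t)=X(t)-X(u)$. Brownian motions start from zero and have unit variance, with or without drift. We write $\Psi_0=\Gamma'/\Gamma$, which is an increasing function on $(0,\infty)$, and $f^*(x)=\sup_{\xi\in\mathbb{R}}\{\xi x-f(\xi)\}$. The $\Gamma(\mu,1)$ distribution has density $x^{\mu-1}e^{-x}/\Gamma(\mu)$ on $(0,\infty)$. Empty products equal one.

\section{Preliminaries and statement of results}
\subsection{The polymer model and the main results}

Let $\{B_i\}_{i\in\mathbb{Z}}$ be independent standard Brownian motions. For integers $j\le n$ and times $0\le u<t$, set
\begin{align*}
Z_{j,n}(u,t)=\int_{u<u_j<\dots<u_{n-1}<t}\exp\Big\{\sum_{i=j}^n B_i(u_{i-1},u_i)\Big\}\,du_j\cdots du_{n-1},
\end{align*}
where $u_{j-1}=u$ and $u_n=t$. In particular $Z_{j,j}(u,t)=e^{B_j(u,t)}$. We think of the integration variables as describing a path which occupies line $i$ between times $u_{i-1}$ and $u_i$. By Brownian scaling, $Z_n(\beta)$ has the law of $\beta^{-2(n-1)}Z_{1,n}(0,\beta^2n)$, so nothing is lost by omitting $\beta$.

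The variable $Z_{j,n}(u,t)$ depends only on the increments of $B_j,\dots,B_n$ in $[u,t]$, and its law depends only on $n-j$ and $t-u$. Restricting the integral to paths which are on line $m$ at time $v$ gives
\begin{align}\label{supermult}
Z_{j,n}(u,t)\ge Z_{j,m}(u,v)\,Z_{m,n}(v,t),\qquad j\le m\le n,\quad u<v<t.
\end{align}
The domain of integration for $Z_{0,k}(0,t)$ has volume $t^k/k!$, so
\begin{align}\label{crude}
E[Z_{0,k}(0,t)]=\frac{t^k}{k!}e^{t/2},\qquad
\Big|\log Z_{0,k}(0,t)-\log\frac{t^k}{k!}\Big|\le 2\sum_{i=0}^k\max_{u\le t}|B_i(u)|.
\end{align}
The second bound shows that partition functions have finite moments of every real order.

For $s,t>0$, define
\begin{align*}
\rho(s,t)=\min_{\theta>0}\{t\theta-s\Psi_0(\theta)\}.
\end{align*}
We prove the following two theorems of \cite{Jan15}.

\begin{theorem}\label{thm:MLE}
For all $s,t>0$ and $\xi\in\mathbb{R}$, the limit
\begin{align*}
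\Lambda_{s,t}(\xi)=\lim_{n\to\infty}\frac1n\log E\big[Z_{1,\lfloor ns\rfloor}(0,nt)^\xi\big]
\end{align*}
exists. It equals $\xi\rho(s,t)$ when $\xi\le0$, and when $\xi>0$ it equals
\begin{align}\label{formula}
\min_{\mu>0}\left\{t\left(\frac{\xi^2}{2}+\xi\mu\right)-s\log\frac{\Gamma(\mu+\xi)}{\Gamma(\mu)}\right\}.
\end{align}
The function $\Lambda_{s,t}$ is differentiable on all of $\mathbb{R}$.
\end{theorem}

\begin{theorem}\label{thm:LDP}
For all $s,t>0$, the sequence $n^{-1}\log Z_{1,\lfloor ns\rfloor}(0,nt)$ obeys a large deviation principle at speed $n$. Its rate function is good and convex, equals $\Lambda_{s,t}^*(x)$ for $x\ge\rho(s,t)$, and is infinite for $x<\rho(s,t)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:MLE} gives $\Lambda_{s,t}'(0)=\rho(s,t)$. Chernoff's bound and the Borel-Cantelli lemma then show that $n^{-1}\log Z_{1,\lfloor ns\rfloor}(0,nt)\to\rho(s,t)$ almost surely. This is the theorem of \cite{MO07}, which is an input in \cite{Jan15} and a consequence here.
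\end{remark}

\subsection{The stationary model and proof outline}

We need only the following part of the Burke property. It is due to Matsumoto and Yor \cite{MY01} and, in queueing language, to O'Connell and Yor \cite{OY01}. A short proof is included in Appendix \ref{app:burke}.

\begin{lemma}\label{lem:burke}
Let $X$ be a Brownian motion with drift $\mu>0$, let $B$ be a standard Brownian motion, and let $\gamma$ be $\Gamma(\mu,1)$ distributed, all three independent. Then the process $\widetilde X$ defined by
\begin{align*}
e^{\widetilde X(t)}=e^{B(t)}+\gamma\int_0^t e^{X(u)+B(u,t)}\,du
\end{align*}
is a Brownian motion with drift $\mu$.
\end{lemma}

Iterating the lemma $N$ times gives the stationary polymer with its usual two boundaries. As $N\to\infty$ the contribution of the Brownian boundary vanishes, and the following identity remains.

\begin{proposition}\label{prop:series}
Let $\mu,t>0$, and let $\gamma_1,\gamma_2,\dots$ be i.i.d.\ $\Gamma(\mu,1)$ variables independent of $\{B_i\}$. Then
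\begin{align}\label{series}
\sum_{k=0}^\infty\gamma_1\cdots\gamma_k\,Z_{-k,0}(0,t)\stackrel{d}{=}e^{\mu t+B_0(t)}.
\end{align}
\end{proposition}

\begin{proof}
Let $X$ be a Brownian motion with drift $\mu$, independent of everything else. Fix $N\ge1$, put $V_N=e^X$, and for $k=N-1,\dots,0$ define
\begin{align*}
V_k(t)=e^{B_{-k}(t)}+\gamma_{k+1}\int_0^t V_{k+1}(u)e^{B_{-k}(u,t)}\,du.
\end{align*}
The process $V_{k+1}$ is independent of $(\gamma_{k+1},B_{-k})$, so by Lemma \ref{lem:burke} each $V_k$ has the law of $e^X$. Repeated substitution gives $V_0(t)=S_N+R_N$, where $S_N$ is the sum of the terms with $k<N$ in \eqref{series} and
\begin{align*}
R_N=\gamma_1\cdots\gamma_N\int_0^t e^{X(u)}Z_{-N+1,0}(u,t)\,du\ge0.
\end{align*}
By \eqref{crude},
\begin{align*}
E[R_N]=E[V_0(t)]-E[S_N]=e^{\mu t+t/2}-e^{t/2}\sum_{k<N}\frac{(\mu t)^k}{k!}\longrightarrow0.
\end{align*}
Hence $S_N$ converges in law to $e^{X(t)}$. Since $S_N$ increases to the sum of the series, \eqref{series} follows.
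\end{proof}

The rest of the proof runs as follows. Superadditivity shows that the exponents exist and are concave in the direction. In Section \ref{sec:pos} we take moments of order $\xi>0$ in \eqref{series} and obtain \eqref{formula}. In Section \ref{sec:LDP} we show that the exponents are linear for $\xi\le0$, and we find the slope by letting $\xi\downarrow0$ in \eqref{formula}.

\section{A variational formula for the positive exponents}\label{sec:pos}
\subsection{Definitions and existence}

For integers $k\ge0$ and $t>0$, set
\begin{align*}
F_\xi(k,t)=\frac1\xi\log E\big[Z_{0,k}(0,t)^\xi\big]\quad(\xi\ne0),\qquad F_0(k,t)=E\big[\log Z_{0,k}(0,t)\big].
\end{align*}
As a function of $\xi$, this is nondecreasing by Jensen's inequality, and it is continuous because $\log Z_{0,k}(0,t)$ has all exponential moments. Note that $F_\xi(0,t)=\xi t/2$. The next lemma is a standard consequence of \eqref{supermult} and is proved in Appendix \ref{app:exist}.

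\begin{lemma}\label{lem:exist}
For each $\xi\in\mathbb{R}$, the function
\begin{align}\label{gdef}
g_\xi(x)=\sup_{k\ge1}\frac{F_\xi(k,kx)}{k},\qquad x>0,
\end{align}
is finite and concave. If $k_n\to\infty$ and $t_n/k_n\to x>0$, then $F_\xi(k_n,t_n)/k_n\to g_\xi(x)$.
\end{lemma}

Taking $k_n=\lfloor ns\rfloor-1$ and $t_n=nt$, we see that the limit in Theorem \ref{thm:MLE} exists and that
\begin{align}\label{Lambdag}
\Lambda_{s,t}(\xi)=\xi\,s\,g_\xi(t/s).
\end{align}

For $\xi,\mu>0$ and a $\Gamma(\mu,1)$ variable $\gamma$, set
\begin{align}\label{cdef}
c_\xi(\mu)=\frac1\xi\log E[\gamma^\xi]=\frac1\xi\log\frac{\Gamma(\mu+\xi)}{\Gamma(\mu)}=\frac1\xi\int_\mu^{\mu+\xi}\Psi_0(v)\,dv.
\end{align}
The function $c_\xi$ is continuous and strictly increasing. It maps $(0,\infty)$ onto $\mathbb{R}$, because $\Gamma(\mu)\to\infty$ as $\mu\downarrow0$ and $\Psi_0(\mu)\to\infty$ as $\mu\to\infty$.

\subsection{Computing the exponents}

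\begin{proposition}\label{prop:pos}
For all $\xi,x>0$,
\begin{align*}
g_\xi(x)=\min_{\mu>0}\{x(\mu+\xi/2)-c_\xi(\mu)\}.
\end{align*}
\end{proposition}

\begin{proof}
Write $\|T\|=E[T^\xi]^{1/\xi}$ for $T\ge0$, and let $q=\min(\xi,1)$. For nonnegative random variables $T_k$,
\begin{align*}
\sup_k\|T_k\|^q\le\Big\|\sum_kT_k\Big\|^q\le\sum_k\|T_k\|^q.
\end{align*}
The second inequality is Minkowski's if $\xi\ge1$, and follows from $(\sum T_k)^\xi\le\sum T_k^\xi$ if $\xi<1$. Apply this to the terms of \eqref{series}. By independence, for all $\mu,t>0$,
\begin{align}\label{sandwich}
\sup_{k\ge0}e^{q(kc_\xi(\mu)+F_\xi(k,t))}\le e^{qt(\mu+\xi/2)}\le\sum_{k\ge0}e^{q(kc_\xi(\mu)+F_\xi(k,t))}.
\end{align}
The first inequality, with $t=kx$, gives $g_\xi(x)\le x(\mu+\xi/2)-c_\xi(\mu)$ for every $\mu>0$.

It remains to find one $\mu$ for which the reverse inequality holds. By concavity there are $a,b\in\mathbb{R}$ such that $g_\xi(y)\le ay-b$ for all $y>0$, with equality at $y=x$. By \eqref{gdef},
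\begin{align*}
F_\xi(k,t)\le k\,g_\xi(t/k)\le at-bk\qquad\text{for all }k\ge1,\ t>0.
\end{align*}
Define $\mu_*$ by $c_\xi(\mu_*)=b$, and take $0<\mu<\mu_*$. The second inequality in \eqref{sandwich} gives
\begin{align*}
e^{qt(\mu+\xi/2)}\le e^{qt\xi/2}+e^{qta}\sum_{k\ge1}e^{-qk(b-c_\xi(\mu))}.
\end{align*}
The geometric series converges and does not depend on $t$. Since $\mu>0$, letting $t\to\infty$ forces $a\ge\mu+\xi/2$. Now let $\mu\uparrow\mu_*$ to conclude that
\begin{align*}
g_\xi(x)=ax-b\ge x(\mu_*+\xi/2)-c_\xi(\mu_*).\tag*{\qedhere}
\end{align*}
\end{proof}

\section{The remaining exponents and the LDP}\label{sec:LDP}

We first identify $g_0$, using the bound
\begin{align}\label{conc}
F_0(k,t)\le F_\xi(k,t)\le F_0(k,t)+\xi t/2,\qquad\xi>0.
\end{align}
The first inequality is Jensen's. The second is the usual Gaussian concentration inequality, whose hypothesis is checked in Appendix \ref{app:conc}.

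\begin{lemma}\label{lem:zero}
For all $x>0$, we have $g_0(x)=\lim_{\xi\downarrow0}g_\xi(x)=\rho(1,x)$.
\end{lemma}

\begin{proof}
By \eqref{conc}, $g_0(x)\le g_\xi(x)\le g_0(x)+\xi x/2$ for $\xi>0$, which gives the first equality. By \eqref{cdef}, $\Psi_0(\mu)\le c_\xi(\mu)\le\Psi_0(\mu+\xi)$. Inserting these bounds into Proposition \ref{prop:pos} gives $|g_\xi(x)-\rho(1,x)|\le\xi x/2$, and the second equality follows.
\end{proof}

For negative exponents, we bound the partition function from below by the geometric mean of two products along parallel staircases. Away from their ends the two products are independent, and so the exponent is halved.

\begin{proposition}\label{prop:neg}
For all $\xi<0$ and $x>0$, we have $g_\xi(x)=g_0(x)$.
\end{proposition}

\begin{proof}
Fix integers $k\ge1$ and $N\ge3$, and put $\tau=kx$. Define two nondecreasing sequences of lines by
\begin{align*}
\ell_0^\pm=0,\qquad\ell_j^\pm=(j\pm1)k\quad(1\le j\le N-1),\qquad\ell_N^\pm=Nk,
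\end{align*}
and for $0\le j\le N-1$ let $W_j^\pm=Z_{\ell_j^\pm,\ell_{j+1}^\pm}(j\tau,(j+1)\tau)$. By \eqref{supermult}, $Z_{0,Nk}(0,N\tau)$ is at least $\prod_jW_j^+$ and at least $\prod_jW_j^-$. Since $\xi<0$,
\begin{align*}
Z_{0,Nk}(0,N\tau)^\xi\le\prod_{j=0}^{N-1}\big(W_j^+W_j^-\big)^{\xi/2}.
\end{align*}
The $N$ factors on the right involve disjoint time intervals and are therefore independent. The first and last have finite expectations which do not depend on $N$. For $1\le j\le N-2$, the variable $W_j^-$ uses lines $(j-1)k,\dots,jk$ and $W_j^+$ uses lines $(j+1)k,\dots,(j+2)k$, so they are independent copies of $Z_{0,k}(0,\tau)$. Thus, with $C$ independent of $N$,
\begin{align*}
E\big[Z_{0,Nk}(0,N\tau)^\xi\big]\le C\,E\big[Z_{0,k}(0,\tau)^{\xi/2}\big]^{2(N-2)}.
\end{align*}
Take logarithms, divide by the negative number $\xi Nk$, and let $N\to\infty$. We get $g_\xi(x)\ge F_{\xi/2}(k,kx)/k$ for every $k$, that is, $g_\xi(x)\ge g_{\xi/2}(x)$. Iterating, for all $m,k\ge1$,
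\begin{align*}
g_\xi(x)\ge g_{\xi/2^m}(x)\ge\frac{F_{\xi/2^m}(k,kx)}{k}.
\end{align*}
Let $m\to\infty$ and then take the supremum over $k$ to obtain $g_\xi(x)\ge g_0(x)$. The reverse inequality holds because $F_\xi\le F_0$.
\end{proof}

\begin{remark}
Another route to Proposition \ref{prop:neg} is through Chen's theorem \cite{Chen23} that $\xi^{-1}\log E[e^{\xi f}]$ is convex in $\xi$ when $f$ is a convex function of a Gaussian vector. The argument above is more elementary and does not use the Gaussian structure.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:MLE}]
The limit exists and is given by \eqref{Lambdag}. Proposition \ref{prop:pos} gives its value for $\xi>0$. Since $s\rho(1,t/s)=\rho(s,t)$, Lemma \ref{lem:zero} and Proposition \ref{prop:neg} give its value for $\xi\le0$. They also show that $\Lambda_{s,t}(\xi)/\xi\to\rho(s,t)$ as $\xi\to0$ from either side. Hence $\Lambda_{s,t}$ is differentiable at every $\xi\le0$.

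Now fix $\xi_0>0$ and a minimizer $\mu_0$ in \eqref{formula} for $\xi=\xi_0$. Let $\phi(\xi)$ be the expression in braces in \eqref{formula} at $\mu=\mu_0$. Then $\phi$ is smooth on $(0,\infty)$, and $\Lambda_{s,t}\le\phi$ there, with equality at $\xi_0$. The function $\Lambda_{s,t}$ is convex, being a limit of convex functions. Its one-sided derivatives therefore exist and satisfy
\begin{align*}
\Lambda_{s,t}'(\xi_0+)\le\phi'(\xi_0)\le\Lambda_{s,t}'(\xi_0-)\le\Lambda_{s,t}'(\xi_0+),
\end{align*}
so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
Let $\zeta_n$ be real random variables for which $\Lambda(\xi)=\lim n^{-1}\log E[e^{n\xi\zeta_n}]$ exists, is finite, and is differentiable on $\mathbb{R}$. The G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ98} states that $\zeta_n$ then obeys a large deviation principle at speed $n$ with the good convex rate function $\Lambda^*$. By Theorem \ref{thm:MLE}, this applies to $\zeta_n=n^{-1}\log Z_{1,\lfloor ns\rfloor}(0,nt)$. Finally, if $x<\rho(s,t)$, then $\Lambda_{s,t}^*(x)\ge\sup_{\xi\le0}\xi(x-\rho(s,t))=\infty$.
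\end{proof}

\begin{appendices}
\section{Existence and concavity of the exponents}\label{app:exist}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
The two factors in \eqref{supermult} are independent. For every real $\xi$, it follows that
\begin{align}\label{superadd}
F_\xi(k+l,t+u)\ge F_\xi(k,t)+F_\xi(l,u),\qquad k,l\ge0,\quad t,u>0.
\end{align}
(When $\xi<0$, the inequality is reversed once by taking the power and once by dividing by $\xi$.) Fekete's lemma now gives $F_\xi(k,kx)/k\to g_\xi(x)$. With $p=\max(\xi,1)$, Minkowski's integral inequality and $k!\ge(k/e)^k$ give
\begin{align*}
F_\xi(k,kx)\le F_p(k,kx)\le\log\frac{(kx)^k}{k!}+\frac{pkx}{2}\le k\Big(1+\log x+\frac{px}{2}\Big),
\end{align*}
so $g_\xi(x)$ is finite.

Taking $l=0$ in \eqref{superadd} shows that $\bar F(k,t)=F_\xi(k,t)-\xi t/2$ is nondecreasing in $t$. Hence $\bar g(x)=g_\xi(x)-\xi x/2$ is nondecreasing. Taking $l=k$, $t=kx$ and $u=ky$ shows that $\bar g$ is midpoint concave. A monotone midpoint concave function on $(0,\infty)$ is concave and continuous, so the same is true of $g_\xi$.

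Finally, let $k_n\to\infty$, $t_n/k_n\to x$ and $0<\epsilon<x$. By monotonicity in $t$, every limit point of $\bar F(k_n,t_n)/k_n$ lies between $\bar g(x-\epsilon)$ and $\bar g(x+\epsilon)$. Letting $\epsilon\downarrow0$ completes the proof.
\end{proof}

\section{Two standard facts}
\subsection{The Burke property}\label{app:burke}

The proof below is the classical time reversal argument for output theorems in queueing theory; see \cite{HW90,OY01}.

\begin{proof}[Proof of Lemma \ref{lem:burke}]
Set $Y=\log\gamma+X-\widetilde X$. By definition,
\begin{align*}
\widetilde X(t)-B(t)=\log\Big(1+\gamma\int_0^te^{X(u)-B(u)}\,du\Big).
\end{align*}
This shows that $Y$ is a function of $(\gamma,X-B)$ and so is independent of $D=X+B$. Differentiating it gives $\widetilde X(t)-B(t)=\int_0^te^{Y(u)}du$. Consequently
\begin{align}
2X(t)&=D(t)+\int_0^te^{Y(u)}\,du+Y(0,t),\label{in}\\
2\widetilde X(t)&=D(t)+\int_0^te^{Y(u)}\,du-Y(0,t),\label{out}
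\end{align}
and $dY=(\mu-e^Y)\,dt+\sqrt2\,dW$, where $W(t)=(X(t)-\mu t-B(t))/\sqrt2$ is a standard Brownian motion independent of $\gamma$.

The initial value $Y(0)=\log\gamma$ has density $h^2$, where $h(y)^2=e^{\mu y-e^y}/\Gamma(\mu)$, and the drift of $Y$ is $2h'/h$. Thus $Y$ is a Langevin diffusion started in equilibrium, and it is reversible. Indeed, $Y$ does not explode, so by Girsanov's theorem and It\^o's formula its law on $[0,T]$ has density
\begin{align*}
h(y(0))\,h(y(T))\exp\Big\{-\int_0^T\frac{h''}{h}(y(u))\,du\Big\}
\end{align*}
with respect to the law of $\sqrt2\,W$ started from Lebesgue measure. Both this density and the reference measure are invariant under time reversal.

It follows that $(D(T-t,T),Y(T-t))_{0\le t\le T}$ has the same law as $(D(t),Y(t))_{0\le t\le T}$. Substituting the reversed pair into the right side of \eqref{in} produces
\begin{align*}
D(T-t,T)+\int_{T-t}^Te^{Y(u)}\,du-Y(T-t,T),
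\end{align*}
which is $2\widetilde X(T-t,T)$ by \eqref{out}. Hence $t\mapsto\widetilde X(T-t,T)$ is a Brownian motion with drift $\mu$ on $[0,T]$. Reversing once more, so is $\widetilde X$, and $T$ was arbitrary.
\end{proof}

\subsection{Gaussian concentration}\label{app:conc}

\begin{proof}[Proof of the second inequality in \eqref{conc}]
If $\eta$ is a standard Gaussian vector and $f$ is $L$-Lipschitz, then $\log E[e^{\xi f(\eta)}]\le\xi E[f(\eta)]+\xi^2L^2/2$ \cite[Theorem 5.5]{BLM13}. Divide $[0,t]$ into $m$ intervals of length $\delta=t/m$, and replace $B_0,\dots,B_k$ by their piecewise linear interpolations. Write $\sqrt\delta\,\eta_{i,r}$ for the increment of $B_i$ over the $r$th interval. If a path spends time $\tau_{i,r}\le\delta$ on line $i$ during that interval, then its exponent in $Z_{0,k}(0,t)$ becomes $\sum_{i,r}\eta_{i,r}\tau_{i,r}/\sqrt\delta$. This linear form in $\eta$ has squared norm
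\begin{align*}
\sum_{i,r}\tau_{i,r}^2/\delta\le\sum_{i,r}\tau_{i,r}=t.
\end{align*}
Hence the interpolated version of $\log Z_{0,k}(0,t)$ is a $\sqrt t$-Lipschitz function of $\eta$, and it satisfies the required inequality. As $m\to\infty$ the interpolations converge uniformly, and the second bound in \eqref{crude} holds for all of them with the same right side. Dominated convergence gives the result.
\end{proof}
\end{appendices}

\end{document}
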